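\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newcommand{\BIS}{\mathrm{\#BIS}}
\newcommand{\SAT}{\mathrm{\#SAT}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\LM}{\textsc{\#List-$M$-Partitions}}
\newcommand{\LLM}{\textsc{\#$\cL$-$M$-Partitions}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{A complexity trichotomy for approximately counting list matrix partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric matrix $M$ over $\{0,1,*\}$ describes partitions of a graph in
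which some pairs of parts have no edges between them and other pairs are
completely joined. We determine, for every~$M$, how hard it is to approximate
the number of list $M$-partitions of a graph. The problem is exactly solvable
in polynomial time, or is equivalent to $\BIS$, or is equivalent to $\SAT$,
where the equivalences are under approximation-preserving reductions. The case
that applies can be read off from products of submatrices along paths. Such a
classification was known for matrices that describe graph homomorphisms.
General matrix partitions constrain non-edges as well as edges, and the
branching method that removes this difficulty in the decision setting takes
quasi-polynomial time. Our reductions take polynomial time. We branch only
part of the way, and show that any obstruction which survives can be rerouted
into a hardness gadget.
\end{abstract}

\maketitle

\section{Overview}\label{sec:overview}

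Let $D$ be a set of $q$ colours and let $M\in\{0,1,*\}^{D\times D}$ be
symmetric. An \emph{$M$-partition} of a simple graph~$G$ is a map
$\sigma:V(G)\to D$ such that, for distinct vertices $u$ and~$v$,
\[
M_{\sigma(u),\sigma(v)}\neq0\ \text{ if }uv\in E(G),\qquad
M_{\sigma(u),\sigma(v)}\neq1\ \text{ if }uv\notin E(G).
\]
So a $0$ forbids edges between two parts, a $1$ demands all of them, and a
$*$ (a \emph{star}) imposes nothing. If each vertex $v$ has a \emph{list}
$L(v)\subseteq D$, then a \emph{list $M$-partition} of $(G,L)$ is an
$M$-partition with $\sigma(v)\in L(v)$ for all~$v$. Feder, Hell, Klein and
Motwani~\cite{FHKM} introduced this framework, which covers colourings, split
partitions, clique cutsets, homogeneous sets and skew partitions.

Feder and Hell~\cite{FH} proved that deciding whether a list $M$-partition
exists is, for each~$M$, either $\NP$-complete or solvable in time
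$n^{O(\log n)}$. Whether the second alternative can be made polynomial is a
long-standing question. The dichotomy theorems for constraint satisfaction
problems (CSPs) do not answer it, because the instances here are restricted:
every two vertices are subject to exactly one constraint. Our subject is the
counting problem, in which $M$ is again fixed.
\begin{description}
\item[Name] $\LM$.
\item[Instance] A graph $G$ with a list $L(v)\subseteq D$ at each vertex.
\item[Output] The number of list $M$-partitions of $(G,L)$.
\end{description}

Two classifications are known. G\"obel, Goldberg, McQuillan, Richerby and
Yamakami~\cite{GGMRY} showed that exact counting is always in $\FP$ or
$\#\mathrm P$-complete. Galanis, Goldberg and Jerrum~\cite{GGJ} classified
approximate counting when $M$ has no~$1$s. In that case $M$-partitions are
homomorphisms to the \emph{star graph}~$H$ of~$M$, which has vertex set~$D$
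and an edge or loop $ij$ whenever $M_{i,j}=*$. They proved that counting list
$H$-colourings is in $\FP$, or as hard to approximate as $\BIS$ (counting the
independent sets of a bipartite graph), or as hard to approximate as $\SAT$.
Complementing~$G$ deals with matrices that have no~$0$s. To our knowledge,
the classification of approximate counting has remained open for matrices
that contain both symbols. We settle it for all~$M$.

The key idea of~\cite{GGJ} is to multiply submatrices of the adjacency matrix
of~$H$ along a path, and to look for a product with negative determinant. We
turn that device into a criterion. Write $A$ for the adjacency matrix of~$H$,
and write $M_{X,Y}$ and $A_{X,Y}$ for the submatrices with rows~$X$ and
columns~$Y$. Following~\cite{GGMRY}, a submatrix of~$M$ is \emph{pure} unless
it contains both a $0$ and a~$1$. A family $\cS$ of subsets of~$D$ is
\emph{purifying} if $M_{X,Y}$ is pure for all $X,Y\in\cS$, including $X=Y$.

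\begin{definition}\label{def:gadget}
The \emph{matrix} of a sequence $(S_1,\dots,S_k)$ of subsets of~$D$, where
$k\geq2$, is
\[
W=A_{S_1,S_2}A_{S_2,S_3}\cdots A_{S_{k-1},S_k}.
\]
The sequence is a \emph{gadget} if $\{S_1,\dots,S_k\}$ is purifying. A gadget
is \emph{derectangularising} if some $2\times2$ submatrix of~$W$ has exactly
one zero entry. It is \emph{twisted} if $S_1=S_k$, $|S_1|=2$ and
\[
\det W<0<\tr W,
\]
where the rows and columns of $W$ are taken in the same order.
\end{definition}

Derectangularising gadgets are the derectangularising sequences
of~\cite{GGMRY}. The complexity-theoretic terms in our main theorem are
explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $M\in\{0,1,*\}^{D\times D}$ be symmetric.
\begin{enumerate}[(i)]
\item If no gadget is derectangularising, then $\LM$ is in $\FP$.
\item If some gadget is derectangularising but none is twisted, then $\LM$ is
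$\BIS$-equivalent.
\item If some gadget is twisted, then $\LM$ is $\SAT$-equivalent.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item Part (i) is due to G\"obel et al.~\cite{GGMRY}. Parts (ii) and (iii)
divide their $\#\mathrm P$-complete case in two.
\item The three cases are mutually exclusive, and it is decidable which one
holds. See the end of Section~\ref{sec:SAT}.
\item Counting list skew partitions falls under (iii), although the decision
problem is solvable in polynomial time~\cite{FKKR}. See
Section~\ref{sec:examples}.
\end{enumerate}
\end{remarks}

As in \cite{GGMRY}, we can also limit the lists that may appear in the input.
Let $\cL$ be a family of subsets of~$D$ that is closed under taking subsets.
\begin{description}
\item[Name] $\LLM$.
\item[Instance] A graph $G$ with a list $L(v)\in\cL$ at each vertex.
\item[Output] The number of list $M$-partitions of $(G,L)$.
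\end{description}

\begin{theorem}\label{thm:lists}
For every subset-closed $\cL$, the three statements of Theorem~\ref{thm:main}
hold for $\LLM$ when gadgets are required to consist of sets from~$\cL$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:lists}]
The first theorem is the case of the second in which $\cL$ contains all
subsets of~$D$. For the second, Lemma~\ref{lem:known}(a) gives (i),
Lemmas~\ref{lem:BIShard} and~\ref{lem:BISeasy} give (ii), and
Lemma~\ref{lem:SAT} gives (iii).
\end{proof}

Most of the work lies in the reduction to $\BIS$. Hardness gadgets may use
only a purifying family of lists, whereas an input may use any family. The
natural remedy is to split the input into subproblems whose lists are
purifying, but the known ways of doing so are inadequate here. The branching
of Feder and Hell produces $n^{O(\log n)}$ subproblems. It is closely related
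to separating cliques from independent sets by cuts~\cite{BLT}, for which a
polynomial number of cuts does not suffice~\cite{Goos}. The polynomial-time
procedure of G\"obel et al.\ needs the hypothesis of part~(i). Nor can we
simply forget the restriction on instances and apply the classifications of
weighted CSPs and spin systems~\cite{Chen,GJ}, since doing so can turn a
problem in $\FP$ into a $\SAT$-equivalent one (Section~\ref{sec:examples}).

We therefore stop short of purifying the lists. In
Section~\ref{sec:decompose} we split the input into polynomially many
subproblems, in each of which every impure submatrix between two lists has a
row of stars and a column of stars. In Section~\ref{sec:reroute} we use these
rows and columns to reroute a path with negative determinant until its sets
form a purifying family. Thus, when there is no twisted gadget, the CSP
underlying each subproblem has no such obstruction either. A theorem of Chen,
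Dyer, Goldberg, Jerrum, Lu, McQuillan and Richerby~\cite{Chen} then reduces
each subproblem to $\BIS$.

The decision question of Feder and Hell is not resolved by these arguments,
and we do not treat partitions of directed graphs.

\section{Complexity- and graph-theoretic preliminaries}\label{sec:prelim}

We compare problems by the approximation-preserving (AP-) reductions of Dyer,
Goldberg, Greenhill and Jerrum~\cite{DGGJ}. An AP-reduction from $\Pi$
to~$\Pi'$ is a randomised algorithm that estimates $\Pi$ to relative
error~$\varepsilon$, in time polynomial in the input size and
$1/\varepsilon$, using estimates of~$\Pi'$ of inverse-polynomial accuracy. If
one exists, then $\Pi$ is \emph{$\Pi'$-easy} and $\Pi'$ is \emph{$\Pi$-hard}.
Two problems are \emph{equivalent} if each reduces to the other. All of
$\#\mathrm P$ is $\SAT$-easy, and a $\SAT$-hard problem has no fully
polynomial randomised approximation scheme unless $\NP=\mathrm{RP}$. The
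problem $\BIS$ is not known to have such a scheme, nor to be $\SAT$-hard. Liu
and Yin~\cite{LY} recently showed how to approximate it in time
$\exp(\widetilde O(n^{1/3}))$.

Let $\Gamma$ be a set of binary relations on a finite set~$D'$. A
\emph{weighted $\Gamma$-instance} consists of variables, constraints
from~$\Gamma$ on pairs of variables, and a weight function
$D'\to\mathbb Q_{\geq0}$ at each variable. An assignment has weight zero if it
violates a constraint. Otherwise its weight is the product of the weights at
the variables. Given variables $s$ and~$t$, let $F(a,b)$ be the total weight
of the assignments that send $s$ to~$a$ and $t$ to~$b$. We call $\Gamma$
\emph{weakly log-supermodular} if every function $F$ that arises in this way
satisfies, for all $a,b\in D'$,
\begin{equation}\label{eq:wlsm}
F(a,a)F(b,b)\geq F(a,b)F(b,a)\qquad\text{or}\qquad F(a,a)=F(b,b)=0.
\end{equation}
This is the notion of~\cite{Chen}, applied to $\Gamma$ together with all
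unary weights. The next lemma gathers the external results that we use.

\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}[(a)]
\item If $\cL$ is subset-closed and no gadget with sets from $\cL$ is
derectangularising, then $\LLM$ is in $\FP$.
\item If $\Gamma$ is weakly log-supermodular, then counting the satisfying
assignments of an instance with constraints from~$\Gamma$ is $\BIS$-easy.
\item Let $\Pi\in\#\mathrm P$. If the size of a maximum cut of a graph can be
found in polynomial time from estimates of~$\Pi$ that are correct within a
factor of~$2$, then $\Pi$ is $\SAT$-equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the tractable side of the explicit dichotomy in~\cite{GGMRY}.
Part (b) is contained in \cite[Theorems 6 and 47]{Chen}, since all functions
involved have arity at most two. In (c), the estimates simulate an $\NP$
oracle, and such an oracle suffices to approximate $\SAT$~\cite{VV}. This is
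the argument of \cite[Theorem~1]{DGGJ}.
\end{proof}

For the rest of the proof we fix $M$ and a subset-closed family~$\cL$, and
all gadgets consist of sets from~$\cL$. A \emph{pair} is an ordered pair
$P=(x,y)$ of distinct colours, and $\rev P=(y,x)$ is its \emph{reverse}. When
a pair indexes a submatrix, it does so in the given order.

\begin{definition}
Pairs $(x,y)$ and $(x',y')$ are \emph{tied} if $M_{x,x'}=M_{y,y'}=*$ and the
\emph{cross entries} $M_{x,y'}$ and $M_{y,x'}$ are not both stars. The tie is
\begin{itemize}
\item \emph{loose} if one cross entry is a star,
\item \emph{rigid} if the cross entries are both $0$ or both $1$, and
\item a \emph{clash} if one cross entry is $0$ and the other is $1$.
\end{itemize}
A \emph{twist at $P$} of \emph{length}~$\ell$ is a sequence of pairs
$P=P_0,P_1,\dots,P_\ell=\rev P$ in which consecutive pairs are tied. A
\emph{hinge from $P$ to~$Q$} is a sequence of sets that begins with~$P$, ends
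with~$Q$ and has matrix $T=\smat{1&1\\0&1}$.
\end{definition}

Being tied is a symmetric relation, and reversing both pairs preserves a tie
and its kind. Twists are the paths used in~\cite{GGJ}, and they are closely
related to the invertible pairs of Hell and Rafiey~\cite{HR}. We stress that
the sets in a twist or a hinge need not form a purifying family.

\begin{lemma}\label{lem:twist}
Let $W_0$ be the matrix of a twist at~$P$, with both rows and columns ordered
as in~$P$.
\begin{enumerate}[(a)]
\item We have $\det W_0=-1$. If some tie in the twist is loose, then
$\tr W_0>0$.
\item Suppose that a hinge begins at~$P$. Follow the hinge forwards, then
backwards, and then follow the twist. The resulting sequence has a matrix
with positive entries and determinant~$-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each factor $A_{P_{i-1},P_i}$ is triangular with unit diagonal. So the
product has determinant~$1$, and it has a positive off-diagonal entry if some
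factor does. Exchanging the two columns of the product gives~$W_0$, which
proves~(a). The matrix in (b) is $TT^{\mathsf T}W_0$. Its entries are
positive because those of $TT^{\mathsf T}$ are and $W_0$ has no zero column.
\end{proof}

The next lemma supplies hinges. Walks are always taken in~$H$.

\begin{lemma}\label{lem:hinge}
Let $S_1,\dots,S_k\subseteq D$, and let $P_h=(\alpha_h,\beta_h)$ be a pair
from~$S_h$ for each~$h$, with consecutive pairs tied. Suppose that some walk
through $S_1,\dots,S_k$ leads from $\alpha_1$ to~$\beta_k$ or from $\beta_1$
to~$\alpha_k$. Then there is a hinge $(S'_i,\dots,S'_j)$ with
$S'_h\subseteq S_h$ for $i\leq h\leq j$. Moreover, each two-element subset of
each~$S'_h$, suitably ordered, is reached from~$P_1$ by a chain of ties that
starts at position~$1$, moves one position left or right at each tie, uses
pairs from~$S_g$ at position~$g$, and ends at position~$h$.
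\end{lemma}

\begin{proof}
Call a walk $\rho_i,\dots,\rho_j$ with $\rho_h\in S_h$ a \emph{crossing} if it
leads from $\alpha_i$ to~$\beta_j$ or from $\beta_i$ to~$\alpha_j$. Take a
shortest crossing. By symmetry, assume that $\rho_i=\alpha_i$ and
$\rho_j=\beta_j$. If $j=i+1$, then the tie between $P_i$ and~$P_j$ is loose.
A loose tie is a hinge, after reversing both pairs if necessary, so we are
done.

Now let $j>i+1$. For $i<h<j$, minimality gives
$M_{\rho_{h-1},\beta_h}\neq*$ and $M_{\alpha_h,\rho_{h+1}}\neq*$. In
particular $\rho_h\notin\{\alpha_h,\beta_h\}$. Hence consecutive pairs are
tied in each of the three sequences
\[
(\alpha_h,\beta_h)_{i\leq h\leq j},\qquad
(\rho_h,\beta_h)_{i\leq h<j},\qquad
(\alpha_h,\rho_h)_{i<h\leq j}.
\]
The second begins with~$P_i$ and the third ends with~$P_j$, so all these
pairs are reached from~$P_1$ as required. If one of the ties is loose, it is
the hinge we want. Otherwise put $S'_h=\{\alpha_h,\rho_h,\beta_h\}$. An entry
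of $M_{S'_h,S'_{h+1}}$ that is not a step of one of the walks $\alpha$,
$\rho$, $\beta$ is a cross entry of one of these ties, so it is not a star.
Thus $\alpha$, $\rho$ and $\beta$ are the only walks through
$S'_i,\dots,S'_j$, and the matrix of this sequence is~$T$.
\end{proof}

\section{$\SAT$-equivalence}\label{sec:SAT}

When the lists are purifying, each constraint can be switched on or off
independently of the others. This observation comes from~\cite{GGMRY}.

\begin{lemma}\label{lem:realise}
Let $G'$ be a simple graph whose lists $L(v)$ form a purifying family. In
polynomial time we can construct a graph $G$ on the same vertices such that
the list $M$-partitions of $(G,L)$ are the list $H$-colourings of $(G',L)$.
\end{lemma}

\begin{proof}
Consider distinct vertices $u$ and~$v$. If $M_{L(u),L(v)}$ contains no~$1$,
join them in~$G$ exactly when they are joined in~$G'$. Otherwise it contains
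no~$0$, and we join them in~$G$ exactly when they are not joined in~$G'$.
Either way, an edge of~$G'$ demands a star and a non-edge of~$G'$ demands
nothing.
\end{proof}

To \emph{attach} a sequence $(S_1,\dots,S_k)$ from a vertex $u$ with
list~$S_1$ to a vertex $v$ with list~$S_k$ is to join them by a new path
whose internal vertices have lists $S_2,\dots,S_{k-1}$. The matrix of the
sequence counts the colourings of the path for given colours at $u$ and~$v$.

A negative determinant makes the two ends prefer different colours, but the
path may also favour one colour over the other. In~\cite{GGJ} this bias is
cancelled by an automorphism of a forbidden subgraph. We have no such
symmetry. Instead we cancel the bias with complete bipartite blocks whose
sides have adjustable sizes, a kind of blow-up familiar from~\cite{DGGJ}.

\begin{lemma}\label{lem:SAT}
If some gadget is twisted, then $\LLM$ is $\SAT$-equivalent.
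\end{lemma}

\begin{proof}
Let $(S_1,\dots,S_k)$ be twisted, with matrix~$W$. By the Cauchy--Binet
formula, $\det W$ is a sum of products of $2\times2$ minors, with one term
for each choice of two-element subsets of $S_2,\dots,S_{k-1}$. Take a
negative term, and reorder its subsets from left to right so that every minor
equals~$1$. Consecutive pairs are then tied, and the last pair is the reverse
of the first. So we have a twist $(\alpha_h,\beta_h)_{1\leq h\leq k}$. Since
$\beta_k=\alpha_1$ and $\alpha_k=\beta_1$, the condition $\tr W>0$ provides
the walk needed in Lemma~\ref{lem:hinge}.

We obtain a hinge from some pair $P=(x_0,x_1)$ to some pair $Q=(y_0,y_1)$. A
chain of ties connects $P$ to one end of our twist. This chain, the twist and
the reversed chain together form a twist at~$P$. Let $\Lambda$ be the
sequence given by Lemma~\ref{lem:twist}(b), and let $W_\Lambda$ be its
matrix. Every set used so far is contained in some~$S_h$, so these sets lie
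in~$\cL$ and form a purifying family. Put
\[
B=\begin{pmatrix}1&0\\ \frac12&\frac12\end{pmatrix},\qquad
C=BW_\Lambda B^{\mathsf T},\qquad
\lambda=\frac{C_{0,1}C_{1,0}}{C_{0,0}C_{1,1}},
\]
with rows and columns indexed by $0$ and~$1$. The entries of~$C$ are positive
and $\det C<0$, so $\lambda>1$.

Let $J$ be a graph with $N$ vertices whose maximum cut has size~$\mu$. Choose
an integer $t=O(N)$ with $\lambda^t>4^{N+1}$. For each vertex $v$ of~$J$, of
degree~$d_v$, choose positive integers $m_v(0)$ and $m_v(1)$ such that
$m_v(1)\geq2td_v$ and the numbers
\[
w_v(i)=2^{m_v(i)}C_{i,i}^{\,td_v}
\]
satisfy $w_v(1)\leq w_v(0)\leq2w_v(1)$. Both integers can be taken to be
$O(td_v+1)$.

Build $G'$ as follows. For each $v$, take a set $U_v$ of $m_v(1)$ vertices
with list~$P$ and a set $U'_v$ of $m_v(0)$ vertices with list~$Q$. Attach the
hinge from every vertex of~$U_v$ to every vertex of~$U'_v$. For each edge
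$uv$ of~$J$, attach $t$ copies of~$\Lambda$ from $U_u$ to~$U_v$ and $t$
copies from $U_v$ to~$U_u$, in such a way that no vertex is an end of two
copies of~$\Lambda$. Let $Z$ be the number of list $H$-colourings of~$G'$.

Say that $v$ is in \emph{phase}~$0$ if all of $U_v$ has colour~$x_0$, and in
phase~$1$ if all of $U'_v$ has colour~$y_1$. A colouring of $U_v\cup U'_v$
extends over the hinges if and only if $v$ is in at least one phase, and the
extension is then unique. For $\varphi:V(J)\to\{0,1\}$, let $Z_\varphi$ count
the colourings of~$G'$ in which every $v$ is in phase~$\varphi(v)$. There are
$2^{m_v(i)}$ colourings of $U_v\cup U'_v$ in phase~$i$. In a uniformly random
one, the colours on~$U_v$ are independent, and each is distributed as row~$i$
of~$B$. Therefore
\[
Z_\varphi
=\prod_v2^{m_v(\varphi(v))}
 \prod_{uv\in E(J)}\bigl(C_{\varphi(u),\varphi(v)}C_{\varphi(v),\varphi(u)}\bigr)^t
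=\lambda^{t\,\mathrm{cut}(\varphi)}\prod_vw_v(\varphi(v)),
\]
where $\mathrm{cut}(\varphi)$ is the number of edges on which $\varphi$ is
not constant. Since $\max_\varphi Z_\varphi\leq Z\leq\sum_\varphi Z_\varphi$,
\[
\lambda^{t\mu}\leq\frac{Z}{\prod_vw_v(1)}\leq4^N\lambda^{t\mu}.
\]
By the choice of~$t$, an estimate of~$Z$ within a factor of~$2$
determines~$\mu$. Now apply Lemmas~\ref{lem:realise} and~\ref{lem:known}(c).
\end{proof}

\begin{remark}
The hinge in this proof is a derectangularising gadget, so cases (i) and
(iii) of our theorems cannot both hold. Also, $\Lambda$ is itself a twisted
gadget. We may cut out the part of its twist between two occurrences of the
same pair, and the part of its hinge between two occurrences of the same
triple $(\alpha_h,\rho_h,\beta_h)$. So if there is a twisted gadget, there is
one of length $O(q^3)$, and its existence is decidable. The existence of a
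derectangularising gadget is decidable by~\cite{GGMRY}.
\end{remark}

\section{$\BIS$-hardness}

\begin{lemma}\label{lem:BIShard}
If some gadget is derectangularising, then $\LLM$ is $\BIS$-hard.
\end{lemma}

\begin{proof}
Let $(S_1,\dots,S_k)$ be such a gadget. There are walks $\alpha$ and $\beta$
through it such that some walk through it leads from $\alpha_1$ to~$\beta_k$,
but none leads from $\beta_1$ to~$\alpha_k$. The latter condition gives
$\alpha_h\neq\beta_h$ for all~$h$ and $M_{\beta_h,\alpha_{h+1}}\neq*$ for
$h<k$. So consecutive pairs $(\alpha_h,\beta_h)$ are tied.
Lemma~\ref{lem:hinge} provides a hinge from some $(x_0,x_1)$ to some
$(y_0,y_1)$. Its sets lie in~$\cL$ and form a purifying family.

Given a bipartite graph, assign the list $\{x_0,x_1\}$ to the left vertices
and $\{y_0,y_1\}$ to the right vertices, and replace each edge by a copy of
the hinge. A colouring of the original vertices extends if and only if the
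left vertices coloured~$x_1$ and the right vertices coloured~$y_0$ together
form an independent set. The extension is then unique.
Lemma~\ref{lem:realise} completes the reduction.
\end{proof}

\section{$\BIS$-easiness}\label{sec:easy}

We work with the following relaxation of a purifying family.

\begin{definition}
A family $\cS$ of non-empty subsets of~$D$ is \emph{buffered} if, for all
$X,Y\in\cS$ (possibly equal),
\begin{enumerate}
\item[(B1)] no row of $M_{X,Y}$ contains both a $0$ and a $1$, and
\item[(B2)] if $M_{X,Y}$ is not pure, then it has a column consisting of
stars.
\end{enumerate}
\end{definition}

Since $M$ is symmetric, the same statements hold with rows and columns
exchanged. We will often use the following consequence of (B1). If
$M_{a,b}=0$ and $M_{c,d}=1$ are entries of $M_{X,Y}$, then $a\neq c$,
$b\neq d$ and $M_{a,d}=M_{c,b}=*$. In other words, $(a,c)$ and $(d,b)$ are
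tied by a clash.

\subsection{Splitting an instance into buffered instances}
\label{sec:decompose}

Fix a graph $G$ on $n\geq2$ ordered vertices. A list assignment is
\emph{consistent} if its lists are non-empty and, for all $u\neq v$, every
colour in $L(u)$ satisfies the constraint between $u$ and~$v$ together with
some colour in~$L(v)$. To \emph{prune} an assignment is to delete colours
that fail this test until none does. Pruning takes polynomial time and loses
no list $M$-partition. If it leaves an empty list, we discard the assignment.
Assignments $L_1,\dots,L_m$ \emph{decompose}~$L$ if $L_i(v)\subseteq L(v)$
for all $i$ and~$v$, and every list $M$-partition of $(G,L)$ respects exactly
one~$L_i$.

\begin{lemma}\label{lem:decompose}
Suppose that no gadget is twisted. Given an instance $(G,L)$ of $\LLM$, we
can in polynomial time decompose $L$ into consistent assignments, each of
which has a buffered family of lists.
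\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:noIS}
\text{no set in $\cL$ contains colours $a,z$ with $M_{a,a}\neq*$ and
$M_{a,z}=M_{z,z}=*$.}
\end{equation}
Otherwise $(\{a,z\},\{a,z\})$ would be a twisted gadget, with matrix
$\smat{0&1\\1&1}$. The algorithm has three stages. Each stage is applied to
every assignment produced by the one before.

\smallskip\noindent\emph{Stage 1: securing (B1).}
For each colour~$b$, guess the first vertex $v_b$ that receives~$b$, or guess
that $b$ is unused. In the first case, delete $b$ from all earlier lists and
intersect $L(v_b)$ with~$\{b\}$. In the second, delete $b$ everywhere. Then
prune. This decomposes $L$ into at most $(n+1)^q$ assignments. If $b$ occurs
in a list of a surviving assignment, then $L(v_b)=\{b\}$. For any
$u\neq v_b$, consistency shows that $M_{\{b\},L(u)}$ has no~$0$ if $u$ is
adjacent to~$v_b$, and no~$1$ otherwise. So (B1) holds, and it continues to
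hold when lists shrink.

\smallskip\noindent\emph{Stage 2: separating the diagonal.}
We next arrange that
\begin{equation}\label{eq:diag}
\text{no list contains colours $a,c$ with $M_{a,a}=0$ and $M_{c,c}=1$.}
\end{equation}
Let $V'$ be the set of vertices whose lists contain such colours $a,c$. None
of these lists contains a colour $z$ with $M_{z,z}=*$. Indeed,
\eqref{eq:noIS} and (B1) would give $M_{a,z}=0$ and $M_{c,z}=1$, and then row
$z$ would violate (B1). So each list $M$-partition splits $V'$ into a set
$V_0$ of vertices whose colours have diagonal entry~$0$ and a set $V_1$ of
vertices whose colours have diagonal entry~$1$. The set $V_0$ contains no
clique of size $q+1$, and $V_1$ contains no independent set of size $q+1$.

We list all splits with these last two properties by the sparse--dense
argument of~\cite{FHKM}. If $(V_0,V_1)$ and $(V'_0,V'_1)$ are two of them,
then Ramsey's theorem bounds both $|V_0\cap V'_1|$ and $|V_1\cap V'_0|$
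by~$4^q$. So there are at most $(n+1)^{2\cdot4^q}$ splits. The same bound
holds for each subset of~$V'$, and the two properties are hereditary and can
be tested in polynomial time. Hence the splits can be listed by adding one
vertex at a time. For each split and each $i\in\{0,1\}$, keep only the
colours with diagonal entry~$i$ in the lists of the vertices in~$V_i$, and
prune. This secures \eqref{eq:diag}, which also persists when lists shrink.

\smallskip\noindent\emph{Stage 3: branching.}
We grow a binary tree of assignments. At a consistent node with
assignment~$L'$, let $U_{a,c}$ be the set of vertices whose lists contain
both $a$ and~$c$. Look for colours $a,c$ and a vertex~$v$ such that
$U_{a,c}\neq\emptyset$ and $L'(v)$ is the union of the sets
\[
Y_0=\{y\in L'(v):M_{a,y}=0\},\qquad Y_1=\{y\in L'(v):M_{c,y}=1\},
\]
both of which are non-empty. These sets are disjoint by (B1). If we find such
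$a,c,v$, we make a \emph{branch of type $(a,c)$ at~$v$}. Child~$i$ is
obtained by replacing $L'(v)$ by~$Y_i$ and pruning. A node is a leaf if it
has an empty list or no branch is available.

The tree may be deep, but we claim that it is small. The reason is that, when
both children of a branch of type $(a,c)$ are consistent, their sets
$U_{a,c}$ are disjoint. To see this, note first that $v$ belongs to neither
set. For if $a,c\in Y_0$, then $M_{c,a}=0$, so row~$c$ has both a $0$ and
a~$1$ on~$L'(v)$; the case $a,c\in Y_1$ is symmetric. Any other vertex that
keeps~$a$ in child~$0$ is non-adjacent to~$v$, and any other vertex that
keeps~$c$ in child~$1$ is adjacent to~$v$.

Give each leaf a label as follows. For each type $(a,c)$ that occurs on the
path from the root to the leaf, consider the last branch of that type. Record
its vertex~$v$, the first vertex $u$ of $U_{a,c}$ at that node, and the child
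taken. There are at most $(2n^2+1)^{q^2}$ labels.

Suppose that two leaves have the same label. Their paths separate at a branch
of some type $(a,c)$, at some vertex~$v$. No path contains two branches of
this type at~$v$, since $Y_0$ and $Y_1$ are disjoint. So if the recorded
branching vertex for $(a,c)$ is~$v$, then both labels describe the separating
branch, and the recorded children differ. Otherwise both paths contain a
later branch of type $(a,c)$. As lists only shrink, the recorded vertex $u$
then lies in $U_{a,c}$ in both children of the separating branch. Both
alternatives are impossible. Hence the tree has polynomial size. We output
its consistent leaves.

\smallskip\noindent\emph{The output satisfies (B2).}
Let $\cS$ be the family of lists of an output assignment. We first show that
\begin{equation}\label{eq:triple}
\text{$M_{S,S}$ is pure whenever $S\subseteq X\in\cS$ and $|S|\leq3$.}
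\end{equation}
Suppose that $M_{x,y}=0$ and $M_{x',y'}=1$ with $x,y,x',y'\in S$. By (B1),
the sets $\{x,y\}$ and $\{x',y'\}$ are disjoint and $M_{x,x'}=*$. Since
$|S|\leq3$, one of the two sets is a singleton. By the symmetry between $0$
and~$1$, assume that $x=y$. Now $M_{x',x'}$ is not~$0$ by (B1), not~$1$ by
\eqref{eq:diag}, and not a star by \eqref{eq:noIS}. This contradiction proves
\eqref{eq:triple}.

Let $X,Y\in\cS$ with $M_{X,Y}$ impure. For $x\in X$ and $i\in\{0,1\}$, put
$N_i(x)=\{y\in Y:M_{x,y}=i\}$. We claim that the sets $N_0(x)$ form a chain
under inclusion. If not, choose $a_1,a_2\in X$ and
$b_1\in N_0(a_1)\setminus N_0(a_2)$ and $b_2\in N_0(a_2)\setminus N_0(a_1)$.
Choose also $c\in X$ and $d\in Y$ with $M_{c,d}=1$. By (B1), the submatrix
with rows $a_1,a_2,c$ and columns $b_1,b_2,d$ is
\[
\begin{pmatrix}0&*&*\\ *&0&*\\ *&*&1\end{pmatrix}.
\]
Hence
\[
(a_1,c),\ (b_2,b_1),\ (a_1,a_2),\ (b_2,d),\ (c,a_1)
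\]
is a twist whose first tie is loose. Its sets form a purifying family. For
two sets of rows, or two sets of columns, this follows from
\eqref{eq:triple}. For a set of rows and a set of columns, it can be read off
from the displayed matrix. By Lemma~\ref{lem:twist}(a) we have a twisted
gadget, contrary to the hypothesis. This proves the claim, and by symmetry
the sets $N_1(x)$ also form a chain.

Choose $a,c\in X$ with $N_0(a)$ and $N_1(c)$ as large as possible. Both sets
are non-empty. No branch of type $(a,c)$ is available, so some $z\in Y$ lies
in neither. Column $z$ of $M_{X,Y}$ then consists of stars.
\end{proof}

\subsection{Rerouting a twist}\label{sec:reroute}

Let $\cS\subseteq\cL$ be buffered. Say that $X,Y\in\cS$ are \emph{matched} if
every row and every column of $M_{X,Y}$ contains a star. By (B2), this is so
whenever $M_{X,Y}$ is impure. The \emph{pair graph} of~$\cS$ has a node for
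each set $X\in\cS$ and each pair from~$X$. We denote a node by its pair, but
the node also carries the set~$X$. Two nodes are adjacent if their sets are
matched and their pairs are tied. A twist in this graph is a walk from a node
to its reverse, which carries the same set.

\begin{lemma}\label{lem:reroute}
Let $\cS\subseteq\cL$ be buffered. If a component of its pair graph contains
a twist and also a tie that is not rigid, then some gadget is twisted.
\end{lemma}

\begin{proof}
By making a detour, we obtain a twist that uses a non-rigid tie. Let
$P_0,\dots,P_\ell$ be such a twist, where $P_i=(\alpha_i,\beta_i)$ carries
the set~$X_i$. Call the step from $P_{i-1}$ to~$P_i$ \emph{safe} if
$M_{X_{i-1},X_i}$ is pure, or if one of the two colours of~$P_i$ indexes a
column of stars in it. A clash is never safe. Among the twists that use a
non-rigid tie, choose one of minimum length, and subject to that with the
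fewest unsafe steps.

\smallskip\noindent\emph{No step is a clash.}
Suppose otherwise. Replacing the twist by $P_1,\dots,P_\ell,\rev{P_1}$
changes neither its length nor its number of unsafe steps. So we may assume
that the first step is a clash. We will construct a twist of the same length
that has a loose tie and fewer unsafe steps.

By (B2), some $z_1\in X_1$ indexes a column of stars in $M_{X_0,X_1}$. It
differs from $\alpha_1$ and~$\beta_1$. We extend $z_1$ to a walk
$z_1,z_2,\dots$ with $z_i\in X_i\setminus\{\alpha_i,\beta_i\}$, and write
\[
P'_i=(\alpha_i,z_i),\qquad P''_i=(z_i,\beta_i).
\]
We maintain the invariant that both $P_0,P'_1,\dots,P'_i$ and
$P_0,P''_1,\dots,P''_i$ are walks in the pair graph with only safe steps.
This holds for $i=1$, and both first steps are loose, because neither
$M_{\beta_0,\alpha_1}$ nor $M_{\alpha_0,\beta_1}$ is a star. Given $z_i$ with
$i<\ell$, there are two cases.

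\begin{description}
\item[Case 1] At least one of $M_{z_i,\alpha_{i+1}}$ and
$M_{z_i,\beta_{i+1}}$ is a star. If only the second is, then $P'_i$ is tied
to~$P_{i+1}$. If only the first is, then $P''_i$ is tied to~$P_{i+1}$.
Suppose that both are. Since $P_i$ is tied to~$P_{i+1}$, we have
$M_{\alpha_i,\beta_{i+1}}\neq*$ or $M_{\beta_i,\alpha_{i+1}}\neq*$.
Accordingly $P'_i$ or $P''_i$ is tied to~$P_{i+1}$. So one of our two walks
can be continued by $P_{i+1},\dots,P_\ell$. Whether a step is safe depends
only on the two sets and on the pair that it enters. The new twist therefore
has fewer unsafe steps than the old one, which is a contradiction.

\item[Case 2] Neither entry is a star. If $M_{X_i,X_{i+1}}$ is impure, let
$z_{i+1}$ index a column of stars in it. Otherwise let $z_{i+1}$ be any
colour in $X_{i+1}$ with $M_{z_i,z_{i+1}}=*$. One exists because the two sets
are matched. In either event $z_{i+1}\notin\{\alpha_{i+1},\beta_{i+1}\}$.
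The two non-star entries show that $P'_i$ is tied to~$P'_{i+1}$ and $P''_i$
to~$P''_{i+1}$. Both steps are safe, so the invariant is maintained.
\end{description}

Thus Case 2 always applies, and we reach $z_\ell\in X_\ell=X_0$, with
$P'_\ell=(\beta_0,z_\ell)$ and $P''_\ell=(z_\ell,\alpha_0)$. One of the
columns $\alpha_1,\beta_1$ of $M_{X_0,X_1}$ contains a~$0$ and the other
contains a~$1$. By (B1), applied to these columns and to row~$z_\ell$, that
row has a star in at least one of them.
\begin{itemize}
\item If $M_{z_\ell,\alpha_1}=*$, then $P'_\ell$ is tied to
$(z_1,\alpha_1)=\rev{P'_1}$.
\item If $M_{z_\ell,\beta_1}=*$, then $P''_\ell$ is tied to
$(\beta_1,z_1)=\rev{P''_1}$.
\end{itemize}
This last step is loose and safe. So there is a twist of length~$\ell$, at
$P'_1$ or at~$P''_1$, with a loose tie and no unsafe step. This is again a
contradiction.

\smallskip\noindent\emph{The pairs form a purifying family.}
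Suppose that $M_{P_i,P_j}$ is impure, where $0\leq i\leq j<\ell$. Then $X_i$
and $X_j$ are matched, and by (B1) a clash ties $P_i$ to $P_j$ or
to~$\rev{P_j}$.

If $i=j$, the symmetry of~$M$ shows that the clash ties $P_i$
to~$\rev{P_i}$. Minimality then gives $\ell=1$, and the only step is a clash.
If $j-i$ is $1$ or $\ell-1$, then the impure submatrix belongs to a step, so
that step is a clash. We have already excluded these possibilities. So
$2\leq j-i\leq\ell-2$. But now one of
\[
P_0,\dots,P_i,P_j,\dots,P_\ell\qquad\text{and}\qquad
P_i,\dots,P_j,\rev{P_i}
\]
is a shorter twist that uses a clash, contrary to minimality.

Our twist is therefore a gadget. Its non-rigid tie is not a clash, so it is
loose, and the gadget is twisted by Lemma~\ref{lem:twist}(a).
\end{proof}

\subsection{The reduction}

We now regard each piece of the decomposition as an instance of a CSP. Let
$L'$ be a consistent assignment for~$G$ with family of lists~$\cS$. Take the
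domain $D'$ to be the disjoint union of the sets in~$\cS$, so that every
element of~$D'$ remembers the set from which it comes. For $u\neq v$, let
$R_{u,v}\subseteq D'\times D'$ consist of the elements of
$L'(u)\times L'(v)$ that satisfy the constraint between $u$ and~$v$. Let
$\Gamma$ be the set of these relations. The list $M$-partitions of $(G,L')$
correspond exactly to the solutions of the instance that imposes $R_{u,v}$ on
each $(u,v)$.

The next proof exchanges two solutions on a cluster of disagreements, a
technique that goes back at least to van den Berg~\cite{vdB}.

\begin{lemma}\label{lem:wlsm}
If no gadget is twisted and $\cS\subseteq\cL$ is buffered, then $\Gamma$ is
weakly log-supermodular.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:wlsm} fails for some weighted $\Gamma$-instance,
variables $s,t$ and values $a,b$. Then $a\neq b$ and $s\neq t$. Consider
assignments $\sigma$ and $\tau$ of positive weight that take the values
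$(a,b)$ and $(b,a)$, respectively, on $(s,t)$. Call a constraint $R$ on
distinct variables $(u,v)$ a \emph{link} if $(\sigma(u),\tau(v))$ and
$(\tau(u),\sigma(v))$ are not both in~$R$.

If no path of links joins $s$ to~$t$, exchange $\sigma$ and $\tau$ on the
component of~$t$ in the graph of links. The two new assignments satisfy all
constraints, and they take the values $(a,a)$ and $(b,b)$ on $(s,t)$. The
product of their weights is unchanged. So is the set of links, which makes
the operation injective. If it applied to every $(\sigma,\tau)$, we would
have $F(a,b)F(b,a)\leq F(a,a)F(b,b)$. Hence some $(\sigma,\tau)$ has a path
of links $s=u_1,\dots,u_k=t$.

The constraints on this path confine each $u_h$ to a single set $X_h\in\cS$,
and $X_1=X_k$. Put $\alpha_h=\sigma(u_h)$ and $\beta_h=\tau(u_h)$. These
colours differ, since $u_h$ is an end of a link. We claim that the pairs
$P_h=(\alpha_h,\beta_h)$ form a twist in the pair graph.

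Consider the relation $R$ on the link between $u_h$ and~$u_{h+1}$. By the
symmetry between $0$ and~$1$, assume that it forbids exactly the $0$s of
$M_{X_h,X_{h+1}}$. One cross entry of $P_h$ and $P_{h+1}$ is~$0$. The entries
$M_{\alpha_h,\alpha_{h+1}}$ and $M_{\beta_h,\beta_{h+1}}$ are not~$0$, and
each shares a row or a column with that cross entry. By (B1) they are stars,
so the two pairs are tied. If $M_{X_h,X_{h+1}}$ is pure, then $R$ consists of
its stars, and the consistency of~$L'$ shows that the two sets are matched.
If it is impure, they are matched by (B2). This proves the claim.

Let $K$ be the component of the pair graph that contains this twist. Then $K$
is closed under reversal. By Lemma~\ref{lem:reroute}, all ties in~$K$ are
rigid.

It follows that every $M_{X_h,X_{h+1}}$ is pure. Otherwise let $z$ index a
column of stars in it. Neither cross entry of $P_h$ and $P_{h+1}$ is a star,
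so $z\neq\beta_{h+1}$, and $P_h$ has a loose tie to $(z,\beta_{h+1})$. Thus
the relations on our path allow only stars. Since $F(a,a)+F(b,b)>0$, some
satisfying assignment now gives a walk in~$H$ through $X_1,\dots,X_k$ from
$\alpha_1$ to~$\beta_k$ or from $\beta_1$ to~$\alpha_k$.

Lemma~\ref{lem:hinge} gives a hinge such that every pair drawn from one of
its sets is a node of~$K$. There is a twist within~$K$ at the first pair of
this hinge. The sets of the hinge and of this twist together form a purifying
family, because an impure submatrix between two of them would give a clash
in~$K$. Lemma~\ref{lem:twist}(b) now yields a twisted gadget, which is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:BISeasy}
If no gadget is twisted, then $\LLM$ is $\BIS$-easy.
\end{lemma}

\begin{proof}
Instances with fewer than two vertices are trivial. Given any other instance,
compute the assignments $L_1,\dots,L_m$ of Lemma~\ref{lem:decompose}. The
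answer is $Z_1+\dots+Z_m$, where $Z_i$ counts the list $M$-partitions of
$(G,L_i)$. By Lemma~\ref{lem:wlsm}, each $Z_i$ is the number of solutions of
an instance over a weakly log-supermodular set of binary relations. Since $M$
is fixed, only finitely many such sets can arise, and
Lemma~\ref{lem:known}(b) gives an AP-reduction to $\BIS$ for each of them.
Estimate every $Z_i$ to the required relative error, taking medians to reduce
the failure probability to $1/(4m)$. The terms are non-negative, so with
probability at least $3/4$ the sum of the estimates has the required relative
error too.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

We first give a supply of impure matrices with no twisted gadget. Suppose
that $H$ is a connected reflexive proper interval graph or a connected
irreflexive bipartite permutation graph, and fill in the non-star entries
of~$M$ symmetrically in any way. The adjacency or biadjacency matrix of~$H$
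can be put in staircase form~\cite{GGJ}, and then its $2\times2$ minors are
non-negative. By the Cauchy--Binet formula, a gadget with $S_1=S_k=\{r,s\}$
has $\det W\geq0$, except possibly when $H$ is bipartite and $r,s$ lie on
opposite sides. In that case $W$ is diagonal or has zero diagonal. So no
gadget is twisted. For instance, let $H$ be bipartite, with $0$s in~$M$
inside each side and the block
\[
\begin{pmatrix}*&*&0\\ *&*&*\\ 1&*&*\end{pmatrix}
\]
between the sides. The problem is $\BIS$-equivalent, and the two sides form a
family that is buffered but not purifying.

One might hope to obtain the whole classification from that of~\cite{GGJ} in
some similar way. The following three examples rule out the obvious attempts.

\smallskip\noindent\emph{The star graph does not determine the complexity.}
Let $M$ be the $3\times3$ matrix with diagonal $(0,0,1)$ and stars elsewhere.
Its star graph is a triangle. A CSP that may impose both the edge constraint
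and the non-edge constraint on two variables can therefore express proper
$3$-colouring, and counting its solutions is $\SAT$-equivalent. However, the
only set of size at least two that can occur in a gadget is $\{1,2\}$, and
$A_{\{1,2\},\{1,2\}}$ is a permutation matrix. So $\LM$ is in $\FP$.

\smallskip\noindent\emph{Neither do the pure principal submatrices.}
Skew partitions are described by the $4\times4$ matrix with $M_{1,2}=0$,
$M_{3,4}=1$ and, up to symmetry, stars elsewhere. The star graph of each
proper principal submatrix is reflexive, and its components are cliques or
paths. So each of these submatrices gives a $\BIS$-easy problem. Nevertheless
\[
\bigl(\{1,3\},\{1,2\},\{1,4\},\{1,3\}\bigr)
\]
is a gadget, and its matrix is
\[
\smat{1&0\\1&1}\smat{1&1\\0&1}\smat{1&1\\1&0}=\smat{2&1\\3&1}.
\]
The gadget is twisted, so counting list skew partitions is $\SAT$-equivalent.

\smallskip\noindent\emph{Two-element sets do not suffice in
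Theorem~\ref{thm:lists}.}
Take the colours $x,x',y,y',1,2,3$. Put stars at $xx'$, $x1$, $x2$, $x'3$,
$y1$, $y'2$ and $y'3$, symmetrically, and $0$s elsewhere. Let $\cL$ consist
of the subsets of $X=\{x,x'\}$, $Y=\{y,y'\}$ and $S=\{1,2,3\}$. Between
two-element sets from~$\cL$, every non-singular submatrix of~$A$ is a
permutation matrix. So no gadget made of two-element sets is twisted. Yet
$(X,S,Y)$ is a hinge, and $(X,S,Y,S,X,X)$ is a twisted gadget with matrix
$\smat{1&2\\1&1}$.

\begin{thebibliography}{99}

\bibitem{vdB}
J.~van den Berg.
A uniqueness condition for Gibbs measures, with application to the
2-dimensional Ising antiferromagnet.
\emph{Comm. Math. Phys.}, 152:161--166, 1993.

\bibitem{BLT}
N.~Bousquet, A.~Lagoutte and S.~Thomass\'e.
Clique versus independent set.
\emph{European J. Combin.}, 40:73--92, 2014.

\bibitem{Chen}
X.~Chen, M.~Dyer, L.~A.~Goldberg, M.~Jerrum, P.~Lu, C.~McQuillan and
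D.~Richerby.
The complexity of approximating conservative counting CSPs.
\emph{J. Comput. System Sci.}, 81:311--329, 2015. arXiv:1208.1783.

\bibitem{DGGJ}
M.~Dyer, L.~A.~Goldberg, C.~Greenhill and M.~Jerrum.
The relative complexity of approximate counting problems.
\emph{Algorithmica}, 38:471--500, 2004.

\bibitem{FH}
T.~Feder and P.~Hell.
Full constraint satisfaction problems.
\emph{SIAM J. Comput.}, 36:230--246, 2006.

\bibitem{FHKM}
T.~Feder, P.~Hell, S.~Klein and R.~Motwani.
List partitions.
\emph{SIAM J. Discrete Math.}, 16:449--478, 2003.

\bibitem{FKKR}
C.~M.~H.~de Figueiredo, S.~Klein, Y.~Kohayakawa and B.~A.~Reed.
Finding skew partitions efficiently.
\emph{J. Algorithms}, 37:505--521, 2000.

\bibitem{GGJ}
A.~Galanis, L.~A.~Goldberg and M.~Jerrum.
A complexity trichotomy for approximately counting list $H$-colourings.
\emph{ACM Trans. Comput. Theory}, 9(2), 2017. arXiv:1602.03985.

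\bibitem{GGMRY}
A.~G\"obel, L.~A.~Goldberg, C.~McQuillan, D.~Richerby and T.~Yamakami.
Counting list matrix partitions of graphs.
\emph{SIAM J. Comput.}, 44:1089--1118, 2015. arXiv:1306.5176.

\bibitem{GJ}
L.~A.~Goldberg and M.~Jerrum.
A complexity classification of spin systems with an external field.
\emph{Proc. Natl. Acad. Sci. USA}, 112:13161--13166, 2015.

\bibitem{Goos}
M.~G\"o\"os.
Lower bounds for clique vs.\ independent set.
In \emph{Proc. 56th FOCS}, 2015.

\bibitem{HR}
P.~Hell and A.~Rafiey.
Monotone proper interval digraphs and Min-Max orderings.
\emph{SIAM J. Discrete Math.}, 26:1576--1596, 2012.

\bibitem{LY}
J.~Liu and Y.~Yin.
Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time.
arXiv:2611.06657, 2026.

\bibitem{VV}
L.~G.~Valiant and V.~V.~Vazirani.
NP is as easy as detecting unique solutions.
\emph{Theoret. Comput. Sci.}, 47:85--93, 1986.

\end{thebibliography}

\end{document}
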